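\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem*{ques}{Question}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\Me}{\mathcal{M}_g^{\pm}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Normal subgroups of the mapping class group]{A congruence description of the normal subgroups of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every normal subgroup of the extended mapping class group of a closed orientable surface of genus at least two is the kernel of the outer action on a characteristic quotient of the fundamental group. This answers a question of Ivanov. As an application of the method, we show that every subgroup of this group is the stabilizer of a simple quotient of the fundamental group, and that the kernel of its outer action can be prescribed.
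\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed connected oriented surface of genus $g\geq 2$, let $\pi$ be its fundamental group at a point $x_0$, and fix standard generators $v_1,\dots,v_{2g}$ of $\pi$. The {\it extended mapping class group} $\Me$ consists of the isotopy classes of all self-diffeomorphisms of $\Sigma_g$, and $\Mg$ denotes its orientation preserving subgroup. The Dehn--Nielsen--Baer theorem identifies $\Me$ with $\Out\pi$. Regarding the elements of $\pi$ as inner automorphisms, we obtain the Birman exact sequence
\begin{equation}\label{birman}
1\longrightarrow \pi\longrightarrow \Aut\pi\longrightarrow \Me\longrightarrow 1,
\end{equation}
in which $\pi$ is the group of {\it pushing maps} of $x_0$ (see \cite{FM}). For a subset $Y$ of a group $G$, we call the normal closure $\ncl{Y}_G$ the subgroup {\it normally generated in $G$} by $Y$.

For a normal subgroup $K$ of $\pi$, let $\Me(K)$ be the stabilizer of $K$ in $\Me$. There is a natural homomorphism
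\[
\eta_K:\Me(K)\longrightarrow \Out(\pi/K),
\]
and we write $\Gamma(K)$ for its kernel. If $K$ is characteristic, then $\Me(K)=\Me$, and we call the normal subgroup $\Gamma(K)$ of $\Me$ the {\it congruence subgroup of level $K$}. The index of $K$ may be infinite. For example, $\Gamma([\pi,\pi])$ is the Torelli group. A classical example which is not characteristic is the kernel $K$ of the map from $\pi$ to the fundamental group of a handlebody bounded by $\Sigma_g$. In this case $\Mg\cap\Me(K)$ is the handlebody group, $\eta_K$ is surjective by Griffiths~\cite{Griffiths}, and $\Mg\cap\Gamma(K)$ is generated by disk twists by Luft~\cite{Luft}.

Two subgroups of a group are {\it commensurable} if their intersection has finite index in both. After a discussion with Bass, Ivanov asked the following question. It is Problem~2.12(B) in Kirby's list~\cite{Kirby} and Problem~2 in~\cite{Ivanov}.

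\begin{ques}[Ivanov]
Is every normal subgroup of $\Me$ commensurable with $\Gamma(K)$ for some characteristic subgroup $K$ of $\pi$?
\end{ques}

By the work of Dahmani, Guirardel and Osin~\cite{DGO}, $\Me$ has uncountably many normal subgroups, and some of them are free and purely pseudo-Anosov. Particular families are known to consist of congruence subgroups. For instance, Coulon, Sisto and Wilton~\cite{CSW} showed that, for suitable large $n$, the $n$-th powers of Dehn twists generate $\Gamma(K)$, where $K$ is generated by the $n$-th powers of simple loops. Coulon and Fournier-Facio applied small cancellation theory in $\Aut\pi$ and obtained the next theorem.

\begin{thm}[{\cite[Theorem~4.1]{CFF}}]\label{thm_cff}
There is a characteristic subgroup $K$ of $\pi$ such that $\pi/K$ is infinite and simple and $\Gamma(K)$ is trivial.
\end{thm}

At the other extreme, they constructed infinite characteristic quotients of a free group on which all automorphisms of the free group act as inner automorphisms~\cite[Corollary~2.11]{CFF}. Our main result treats all normal subgroups. It answers Ivanov's question affirmatively, with equality in place of commensurability.

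\begin{thm}\label{mainthm}
For $g\geq 2$, every normal subgroup $N$ of $\Me$ is equal to $\Gamma(K)$ for some characteristic subgroup $K$ of $\pi$.

More precisely, suppose that $N$ is normally generated in $\Me$ by a finite or infinite sequence $f_1,f_2,\dots$. Then there are lifts $\varphi_i\in\Aut\pi$ of $f_i$ such that $N=\Gamma(K)$, where $K$ is normally generated in $\Aut\pi$ by the pushing maps $\varphi_i(v_j)v_j^{-1}$.
\end{thm}

The proof, given in Section~\ref{proof}, has a step resembling an argument of Omori~\cite{Omori}. Working with the exact sequence of Griffiths and Luft, he lifted a normal generator of the IA-subgroup to the handlebody group. He then observed that the part of the handlebody Torelli group lying in the kernel is normally generated by a commutator of this lift with an element of the kernel, and that this commutator is a pushing map. We form the corresponding commutators in the sequence~(\ref{birman}) and use them to define the level $K$. The result depends on the lifts, and we choose them by Hull's small cancellation theorem~\cite{Hull}, as it is used in~\cite{CFF}. In Section~\ref{section_mirror}, we determine which normal subgroups of $\Mg$ are commensurable with a congruence subgroup, and we show that some are not.

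Combining the same method with Dehn fillings, we can prescribe the stabilizer of $K$ as well, and make $\eta_K$ surjective. Thus every pair of a subgroup of $\Me$ and a normal subgroup of it fits into an exact sequence like that of Griffiths and Luft. Section~\ref{application} contains the proof.

\begin{thm}\label{thm_application}
For $g\geq 2$, let $\Lambda$ be any subgroup of $\Me$ and let $N$ be any normal subgroup of $\Lambda$. Then there is a normal subgroup $K$ of $\pi$ such that $\pi/K$ is infinite and simple, $\Me(K)=\Lambda$, and the sequence
\[
1\longrightarrow N\longrightarrow \Lambda\stackrel{\eta_K}{\longrightarrow}\Out(\pi/K)\longrightarrow 1
\]
is exact.
\end{thm}

The case $\Lambda=\Me$, $N=1$ strengthens Theorem~\ref{thm_cff}, since $\eta_K$ is then an isomorphism. Finitely generated groups with a given abstract outer automorphism group were constructed by Bumagin and Wise~\cite{BW}, Minasyan~\cite{Minasyan}, and Chifan, Ioana, Osin and Sun~\cite{CIOS}. The use of commensurating homomorphisms to exclude unwanted automorphisms goes back to~\cite{Minasyan}, and their combination with Dehn fillings appears in~\cite{AMS}.

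The constructions have two further consequences, which are proved in Section~\ref{section_cor}.

\begin{cor}\label{cor_fp}
For $g\geq 2$, every finite index normal subgroup of $\Me$ is equal to $\Gamma(K)$ for a characteristic subgroup $K$ such that $\pi/K$ is finitely presented.
\end{cor}

The congruence subgroup conjecture~\cite[Problem~1]{Ivanov} asks for a finite quotient $\pi/K$. The quotients in Corollary~\ref{cor_fp} are infinite, so we do not settle that conjecture.

\begin{cor}\label{cor_hyp}
Theorems~\ref{mainthm} and~\ref{thm_application} remain true when $\pi$ is replaced by any torsion-free non-elementary hyperbolic group, $\{v_j\}$ by a finite generating set, and $\Me$ by $\Out\pi$. In particular, for the free group $F_n$ of rank $n\geq 2$, every normal subgroup of $\Out F_n$ is the kernel of $\Out F_n\rightarrow\Out(F_n/K)$ for some characteristic subgroup $K$.
\end{cor}

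\section{Levels for normal subgroups of the mapping class group}\label{section_main}

\subsection{Proof of the main theorem}\label{proof}
For a subgroup $\Lambda$ of $\Me$, denote by $\widetilde{\Lambda}$ its preimage in $\Aut\pi$. We use the convention $[x,y]=xyx^{-1}y^{-1}$. For $\varphi\in\Aut\pi$ and $\gamma\in\pi$ we have $\varphi\gamma\varphi^{-1}=\varphi(\gamma)$, and so
\begin{equation}\label{comm}
[\varphi,\gamma]=\varphi(\gamma)\gamma^{-1}.
\end{equation}
In particular, a subgroup of $\pi$ is characteristic exactly when it is normal in $\Aut\pi$. The next lemma reduces Theorem~\ref{mainthm} to a choice of lifts.

\begin{lem}\label{lem_level}
Let $N$ be normally generated in $\Me$ by $f_1,f_2,\dots$, let $\varphi_i$ be a lift of $f_i$, and let $K_0$ be normally generated in $\Aut\pi$ by all $[\varphi_i,v_j]$. Suppose that $M$ is a normal subgroup of $\Aut\pi$ such that
\begin{enumerate}
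\item $M$ contains every $\varphi_i$ and is contained in $\widetilde{N}$,
\item the image of $\pi$ in $\Aut\pi/M$ has trivial centralizer.
\end{enumerate}
Then $K_0$ and $M\cap\pi$ are characteristic subgroups of $\pi$, and $\Gamma(K_0)=\Gamma(M\cap\pi)=N$.
\end{lem}

\begin{proof}
Since $M$ and $\pi$ are normal in $\Aut\pi$, we have $K_0\subset M\cap\pi$, and both groups are characteristic in $\pi$. Let $K$ be either of them. By~(\ref{comm}), each $\varphi_i$ fixes the generators of $\pi/K$. Hence $f_i\in\Gamma(K)$, and $N\subset\Gamma(K)$ follows.

Conversely, an element $f$ of $\Gamma(K)$ has a lift $\varphi$ which induces the identity on $\pi/K$. By~(\ref{comm}), $[\varphi,\gamma]\in K\subset M$ for every $\gamma\in\pi$. Condition~(2) gives $\varphi\in M$, and then condition~(1) gives $f\in N$.
\end{proof}

To construct $M$, we recall some facts on acylindrically hyperbolic groups; see~\cite{Osin} for the background. Generating sets are symmetric and may be infinite. We call a pair $(G,A)$ of a group and a generating set {\it admissible} if the Cayley graph $\Cay(G,A)$ is hyperbolic, the action of $G$ on it is acylindrical and non-elementary, and $G$ has no non-trivial finite normal subgroup. By~\cite[Theorem~1.2]{Osin}, every acylindrically hyperbolic group without non-trivial finite normal subgroups belongs to an admissible pair.

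\begin{lem}\label{lem_aut}
There is a generating set $A$ such that $(\Aut\pi,A)$ is admissible.
\end{lem}

\begin{proof}
The automorphism group of a non-elementary hyperbolic group is acylindrically hyperbolic~\cite{Genevois,GH}. A finite normal subgroup of $\Aut\pi$ meets the torsion-free normal subgroup $\pi$ trivially. It therefore commutes with $\pi$, and it is trivial by~(\ref{comm}).
\end{proof}

With respect to a Cayley graph of $G$, an element $h$ is {\it elliptic} if $\langle h\rangle$ is bounded, and {\it loxodromic} if $k\mapsto h^k$ is a quasi-isometric embedding of $\mathbb Z$. Both properties are invariant under conjugation. Two elements are {\it commensurable} if a non-zero power of one is conjugate to a non-zero power of the other. We set
\[
E(h):=\{x\in G\mid xh^kx^{-1}=h^l\text{ for some }k,l\neq 0\}.
\]
For an admissible pair $(G,A)$, a subgroup of $G$ is {\it suitable} if it acts non-elementarily on $\Cay(G,A)$ and normalizes no non-trivial finite subgroup of $G$.

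\begin{thm}\label{facts}
Let $(G,A)$ be admissible.
\begin{enumerate}
\item Every element of $G$ is elliptic or loxodromic {\rm\cite[Lemma~2.2]{Bowditch}}. If $h$ is loxodromic, then $E(h)$ is a subgroup in which $\langle h\rangle$ has finite index {\rm\cite[Lemma~6.5, Corollary~6.6]{DGO}}.
\item Every non-trivial subnormal subgroup of $G$ is suitable {\rm\cite[Lemma~2.6]{CFF}}.
\item For every $m$, a suitable subgroup contains pairwise non-commensurable loxodromic elements $h_1,\dots,h_m$ with $E(h_i)=\langle h_i\rangle$ {\rm\cite[Corollary~5.7]{Hull}}.
\end{enumerate}
\end{thm}

The following is Hull's small cancellation theorem. Its last assertion comes from the construction in~\cite{Hull} and is recorded in~\cite[Theorem~2.9]{CFF}.

\begin{thm}[{\cite[Theorem~7.1]{Hull}}]\label{hull}
Let $(G,A)$ be admissible, $S$ a suitable subgroup, $t\in G$ and $R>0$. Then there are an admissible pair $(\overline{G},\overline{A})$ and a surjective homomorphism $q:G\rightarrow\overline{G}$ such that
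\begin{enumerate}
\item $q(A)\subset\overline{A}$, and $q$ is injective on the ball of radius $R$ about $1$ in $\Cay(G,A)$,
\item $q(S)$ is suitable and contains $q(t)$,
\item $\ker q$ is normally generated in $G$ by finitely many elements of $\langle t,S\rangle$.
\end{enumerate}
\end{thm}

Condition~(2) of Lemma~\ref{lem_level} will follow from the next lemma, which adapts the last step in the proof of~\cite[Theorem~3.5]{CFF}.

\begin{lem}\label{lem_cent}
Let $\Lambda$ be a subgroup of $\Me$, and let $M$ be the union of a finite or infinite increasing sequence of normal subgroups $M_k$ of $\widetilde{\Lambda}$. Suppose that each $\widetilde{\Lambda}/M_k$ belongs to an admissible pair and that no $M_k$ contains $\pi$. Then the image of $\pi$ in $\widetilde{\Lambda}/M$ has trivial centralizer.
\end{lem}

\begin{proof}
Suppose that $\varphi\in\widetilde{\Lambda}$ satisfies $[\varphi,v_j]\in M$ for all $j$. These finitely many commutators lie in one $M_k$, so the image of $\varphi$ in $\widetilde{\Lambda}/M_k$ centralizes the image $\pi_k$ of $\pi$. The subgroup $\pi_k$ is normal and non-trivial. By Theorem~\ref{facts}, it contains non-commensurable loxodromic elements $h_1$ and $h_2$ with $E(h_i)=\langle h_i\rangle$. Its centralizer is contained in $E(h_1)\cap E(h_2)=\langle h_1\rangle\cap\langle h_2\rangle=1$. Thus $\varphi\in M_k$.
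\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Since $\Me$ is countable, it suffices to prove the second assertion. Choose an arbitrary lift $t_i\in\Aut\pi$ of each $f_i$. We define normal subgroups $1=M_0\subset M_1\subset\cdots$ of $\Aut\pi$ such that $\Aut\pi/M_k$ belongs to an admissible pair, $M_k\subset\widetilde{N}$ and $\pi\not\subset M_k$. These conditions hold for $k=0$ by Lemma~\ref{lem_aut}.

Suppose that $M_{k-1}$ is defined. The image $S$ of $\pi$ in $\Aut\pi/M_{k-1}$ is suitable by Theorem~\ref{facts}(2). Apply Theorem~\ref{hull} to $S$ and the image of $t_k$, and let $M_k$ be the kernel of the resulting homomorphism $\Aut\pi\rightarrow\overline{G}$. By Theorem~\ref{hull}(3), $M_k$ is normally generated by $M_{k-1}$ and finitely many elements of $\langle t_k,\pi\rangle$. Since $\widetilde{N}$ is normal and contains $t_k$ and $\pi$, we have $M_k\subset\widetilde{N}$. By Theorem~\ref{hull}(2), $\pi\not\subset M_k$, and there is $\gamma_k\in\pi$ such that $\varphi_k:=\gamma_kt_k$ lies in $M_k$. This element is a lift of $f_k$.

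Let $M$ be the union of the $M_k$. It satisfies condition~(1) of Lemma~\ref{lem_level} by construction, and condition~(2) by Lemma~\ref{lem_cent}. Hence $N=\Gamma(K_0)$, and by~(\ref{comm}) $K_0$ is the subgroup described in the theorem.
\end{proof}

\begin{rem}
Geometrically, $\varphi_k$ is obtained from $t_k$ by pushing the base point along a loop, and the choice of this loop matters. For example, the pushing map $v_1$ is a lift of the identity of $\Me$. Every $v_j$ is an image of $v_1$ under an automorphism, so the commutators $[v_1,v_j]$ normally generate $[\pi,\pi]$ in $\Aut\pi$. This lift thus produces the Torelli group instead of the trivial group.
\end{rem}

\begin{rem}
The assumption $g\geq 2$ is necessary. The characteristic subgroups of $\mathbb Z^2$ are the subgroups $d\mathbb Z^2$, so in genus one every congruence subgroup is trivial or of finite index. However, the virtually free group ${\rm GL}(2,\mathbb Z)$ has infinite normal subgroups of infinite index.
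\end{rem}

\subsection{A condition for normal subgroups of the orientation preserving group}\label{section_mirror}

We now consider Ivanov's question for $\Mg$. Fix $\rho\in\Me\setminus\Mg$. The {\it mirror image} of a normal subgroup $N$ of $\Mg$ is $N^*:=\rho N\rho^{-1}$. It does not depend on $\rho$.

\begin{prop}\label{prop_mirror}
A normal subgroup $N$ of $\Mg$ is commensurable with a congruence subgroup if and only if it is commensurable with $N^*$.
\end{prop}

\begin{proof}
A congruence subgroup is normalized by $\rho$. So if it is commensurable with $N$, it is also commensurable with $N^*$, and then $N$ and $N^*$ are commensurable. Conversely, $N\cap N^*$ is normal in $\Me$, and hence is a congruence subgroup by Theorem~\ref{mainthm}. It has finite index in $N$ when $N$ and $N^*$ are commensurable.
\end{proof}

This condition can fail. To see this we use Proposition~\ref{prop_start} below, whose proof is independent of this subsection.

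\begin{prop}\label{prop_chiral}
For $g\geq 2$, there is a normal subgroup of $\Mg$ which is not commensurable with any congruence subgroup.
\end{prop}

\begin{proof}
The group $\Me$ is acylindrically hyperbolic by its action on the curve graph~\cite{Bowditch}. It has a maximal finite normal subgroup $Z$, and $G:=\Me/Z$ belongs to an admissible pair (see \cite[Theorem~2.4]{CFF}). Some non-zero power $t_c^k$ of a Dehn twist along an essential curve $c$ centralizes $Z$. An orientation reversing class $f$ satisfies $ft_c^kf^{-1}=t_{f(c)}^{-k}\neq t_c^k$, and so $Z\subset\Mg$.

Apply Proposition~\ref{prop_start} with $P=L=\Mg/Z$ to get an element $y$, and let $N$ be the preimage of $\ncl{y}_L$ in $\Mg$. A lift of $\rho y\rho^{-1}$ lies in $N^*$ and has infinite order in $\Mg/N$. Hence $N\cap N^*$ has infinite index in $N^*$, and Proposition~\ref{prop_mirror} applies.
\end{proof}

\section{Applications}\label{application}

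This section is devoted to Theorem~\ref{thm_application}.

\subsection{Proof of Theorem~\ref{thm_application}}\label{proof_application}

For admissible pairs $(G,A)$ and $(\overline{G},\overline{A})$, we call a surjective homomorphism $q:G\rightarrow\overline{G}$ {\it tame} if $q(A)\subset\overline{A}$ and $\ker q$ contains no non-trivial elliptic element. A tame homomorphism sends a non-trivial elliptic element to a non-trivial elliptic element. Such an element therefore survives under any composition of tame homomorphisms.

All elliptic elements of $G$ are conjugate into a single ball of $\Cay(G,A)$ by~\cite[Lemma~2.8]{CFF}. Taking $R$ large in Theorem~\ref{hull}, we may thus assume that $q$ is tame and that $\ker q$ avoids a given finite subset of $G\setminus\{1\}$.

We need two more kinds of quotients. The first controls the stabilizer of $K$, and the second controls the automorphisms of $\pi/K$.

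\begin{prop}\label{prop_start}
Let $(G,A)$ be admissible, $P$ a non-trivial normal subgroup of $G$, and $L$ a subgroup of $G$ containing $P$. Then there are $y\in P$ and a generating set $\overline{A}$ of $\overline{L}:=L/\ncl{y}_L$ such that
\begin{enumerate}
\item $(\overline{L},\overline{A})$ is admissible and the image of $P$ in $\overline{L}$ is non-trivial,
\item for every $f\in G\setminus L$, the image of $fyf^{-1}$ in $\overline{L}$ is elliptic and has infinite order.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop_kill}
Let $(G,A)$ be admissible, $P$ a non-trivial normal subgroup of $G$, and $F$ a finite subset of $G\setminus\{1\}$. Let $\psi:P\rightarrow G$ be an injective homomorphism which is not the restriction of an inner automorphism of $G$. Then there is $y\in P$ such that $G/\ncl{y}_G$ belongs to an admissible pair for which the projection is tame, and $\ncl{y}_G$ is disjoint from $F\cup\{\psi(y)\}$.
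\end{prop}

We postpone the proofs of both propositions to Section~\ref{proof_fillings}.

\begin{proof}[Proof of Theorem~\ref{thm_application}]
We construct normal subgroups $M_0\subset M_1\subset\cdots$ of $\widetilde{\Lambda}$ contained in $\widetilde{N}$, admissible pairs $(G_k,A_k)$ with $G_k=\widetilde{\Lambda}/M_k$, and non-empty finite subsets $F_0\subset F_1\subset\cdots$ of $\pi$. They will be chosen so that each projection $G_k\rightarrow G_{k+1}$ is tame and $F_k\cap M_k=\emptyset$. In particular, the image $\pi_k$ of $\pi$ in $G_k$ is non-trivial.

Apply Proposition~\ref{prop_start} to $G=\Aut\pi$, $P=\pi$ and $L=\widetilde{\Lambda}$. This gives an element $y_0\in\pi$ and the pair $(G_0,A_0)$, where $M_0=\ncl{y_0}_{\widetilde{\Lambda}}\subset\pi$. Let $F_0$ consist of one element of $\pi\setminus M_0$.

Write $v=(v_1,\dots,v_{2g})$. Enumerate the countable disjoint union of $\widetilde{N}$, $\pi\times\pi$ and $\pi^{2g}$ by $k=0,1,\dots$. We pass from $k$ to $k+1$ according to the type of the $k$-th item.

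\medskip\noindent
{\it Case 1: the item is $t\in\widetilde{N}$.} Apply Theorem~\ref{hull} to $S=\pi_k$ and the image of $t$, so that the projection is tame and its kernel avoids the image of $F_k$. This defines $M_{k+1}$ and $A_{k+1}$, and we set $F_{k+1}:=F_k$. Since $\widetilde{N}$ is normal in $\widetilde{\Lambda}$, we have $M_{k+1}\subset\widetilde{N}$. Moreover $t\in M_{k+1}\pi$.

\medskip\noindent
{\it Case 2: the item is $(z,p)\in\pi\times\pi$.} Here we follow~\cite{CFF}. If $z\in M_k$, we change nothing. Otherwise the image $S$ of $\ncl{z}_\pi$ in $G_k$ is a non-trivial subnormal subgroup, and so it is suitable. Apply Theorem~\ref{hull} to $S$ and the image of $p$ in the same way as in Case~1. Then $M_{k+1}\subset M_k\pi\subset\widetilde{N}$ and $p\in M_{k+1}\ncl{z}_\pi$.

\medskip\noindent
{\it Case 3: the item is $u=(u_1,\dots,u_{2g})\in\pi^{2g}$.} We arrange one of the following:
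\begin{itemize}
\item[(a)] there is $\varphi\in\widetilde{\Lambda}$ such that $u_j^{-1}\varphi(v_j)\in M_{k+1}$ for all $j$,
\item[(b)] there is a word $w$ in $2g$ letters such that one of $w(v)$ and $w(u)$ lies in $M_{k+1}$ and the other lies in $F_{k+1}$.
\end{itemize}
If, for some word $w$, exactly one of $w(v)$ and $w(u)$ lies in $M_k$, then we keep $M_k$ and $A_k$ and add the other one to $F_k$. This gives (b). If there is no such word, then $v_j\mapsto u_j$ defines an injective homomorphism $\psi:\pi_k\rightarrow G_k$. When $\psi$ is the restriction of an inner automorphism of $G_k$, we change nothing and (a) holds. When it is not, we apply Proposition~\ref{prop_kill} to $\psi$ and the image of $F_k$. The resulting element $y\in\pi_k$ is the image of $w(v)$ for some word $w$. Set $G_{k+1}:=G_k/\ncl{y}_{G_k}$ and $F_{k+1}:=F_k\cup\{w(u)\}$. Then $M_{k+1}\subset M_k\pi\subset\widetilde{N}$, $F_{k+1}\cap M_{k+1}=\emptyset$, and (b) holds.

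\medskip
Let $M$ be the union of the $M_k$ and put $K:=M\cap\pi$. Every $F_k$ is disjoint from $M$, so $\pi/K$ is non-trivial. By Case~2, it is normally generated by each of its non-trivial elements, that is, it is simple. If it were finite, then $K$ would be finitely generated and hence contained in some $M_k$. Then $\pi_k$ would be a non-trivial finite normal subgroup of $G_k$, which is impossible.

Next we compute the stabilizer. Since $K$ is normal in $\widetilde{\Lambda}$, we have $\Lambda\subset\Me(K)$. Let $\varphi\in\Aut\pi\setminus\widetilde{\Lambda}$. The image of $\varphi(y_0)=\varphi y_0\varphi^{-1}$ in $G_0$ is non-trivial and elliptic. All projections are tame, so $\varphi(y_0)$ lies in no $M_k$. As $y_0\in K$, it follows that $\varphi(K)\neq K$. Hence $\Me(K)=\Lambda$.

Finally, consider the natural homomorphism $\theta:\widetilde{\Lambda}\rightarrow\Aut(\pi/K)$. Given an automorphism $\alpha$ of $\pi/K$, choose $u\in\pi^{2g}$ with $u_jK=\alpha(v_jK)$ for all $j$. For every word $w$, we have $w(v)\in K$ if and only if $w(u)\in K$. Thus (b) cannot hold for $u$, and (a) shows that $\alpha$ is in the image of $\theta$. So $\theta$ is surjective, and so is $\eta_K$. By~(\ref{comm}), $\ker\theta$ consists of the elements $\varphi$ with $[\varphi,\pi]\subset M$, and this subgroup is $M$ by Lemma~\ref{lem_cent}. The preimage under $\theta$ of the inner automorphism group is therefore $M\pi$, which equals $\widetilde{N}$ by Case~1. We conclude that $\ker\eta_K=N$.
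\end{proof}

\subsection{Two Dehn fillings}\label{proof_fillings}

It remains to prove Propositions~\ref{prop_start} and~\ref{prop_kill}. Let $H_1,\dots,H_m$ be subgroups of a group $G$, put $\mathcal{H}:=\bigsqcup_i(H_i\setminus\{1\})$, and let $X$ be a symmetric subset which generates $G$ together with the $H_i$. We say that a path in $\Cay(G,X\sqcup\mathcal{H})$ {\it avoids} $H_i$ if it contains no edge which joins two vertices of $H_i$ and is labeled by a letter of $H_i\setminus\{1\}$. For $h\in H_i$, let $\ell_i(h)\in[0,\infty]$ be the least length of a path from $1$ to $h$ which avoids $H_i$. Following~\cite{DGO}, the family is {\it hyperbolically embedded}, written $\{H_1,\dots,H_m\}\hookrightarrow_h(G,X)$, if $\Cay(G,X\sqcup\mathcal{H})$ is hyperbolic and $\{h\in H_i\mid\ell_i(h)\leq R\}$ is finite for all $i$ and all real $R$. It follows from the definition that a member of the family may be removed and added to $X$. We use the following known results.

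\begin{thm}\label{facts2}
\leavevmode
\begin{enumerate}
\item If $(G,A)$ is admissible and $h_1,\dots,h_m$ are pairwise non-commensurable loxodromic elements, then $\{E(h_1),\dots,E(h_m)\}\hookrightarrow_h(G,X)$ for some $X\supset A$ {\rm\cite[Section~3]{AMS}, \cite[Section~3]{Hull}}.
\item If $\{H_1,\dots,H_m\}\hookrightarrow_h(G,X)$, then there is a constant $C$ such that $\ell_i(h)\leq C(k+1)$ whenever $1$ and $h\in H_i$ are joined by a concatenation of $k$ geodesics which avoids $H_i$. This is the estimate for an isolated component of a geodesic polygon {\rm\cite[Proposition~4.14]{DGO}}.
\item If $H$ is an infinite proper subgroup and $\{H\}\hookrightarrow_h(G,X)$, then $G$ has a generating set $A\supset X$ such that $\Cay(G,A)$ is hyperbolic and the action on it is acylindrical and non-elementary {\rm\cite[Theorem~5.4, Lemma~5.12]{Osin}}. Moreover, $H\cap fHf^{-1}$ is finite for $f\notin H$ {\rm\cite[Proposition~4.33]{DGO}}.
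\item Let $Y$ be a connected hyperbolic graph with a family of uniformly quasiconvex subgraphs. If we add an edge between any two vertices which lie in a common member of the family, then the resulting graph is hyperbolic {\rm\cite[Proposition~2.6]{KR}}.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorems~7.15 and~7.19]{DGO}}]\label{dgo}
Suppose that $\{H_1,\dots,H_m\}\hookrightarrow_h(G,X)$, and let $F\subset G\setminus\{1\}$ be finite. Then there is a finite set $\Omega\subset G\setminus\{1\}$ with the following property. Let $N_i$ be normal subgroups of $H_i$ disjoint from $\Omega$, and let $q:G\rightarrow\overline{G}$ be the quotient by $\ncl{\bigcup_iN_i}_G$. Then
\begin{enumerate}
\item $H_i\cap\ker q=N_i$ for all $i$, and $F\cap\ker q=\emptyset$,
\item $\{q(H_1),\dots,q(H_m)\}\hookrightarrow_h(\overline{G},q(X))$,
\item every element of $\ker q$ is conjugate into some $N_i$ or is loxodromic with respect to $\Cay(G,X\sqcup\mathcal{H})$.
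\end{enumerate}
\end{thm}

We apply this theorem in the following form.

\begin{lem}\label{lem_fill}
Suppose that $\{H,\langle b\rangle\}\hookrightarrow_h(G,X)$, that $b$ and $h\in H$ have infinite order, and that $\langle h\rangle$ has finite index in $H$. Let $F\subset G\setminus\{1\}$ be finite. Then there are $n\geq 2$ and a generating set $\overline{A}$ of $\overline{G}:=G/\ncl{h^n}_G$ such that
\begin{enumerate}
\item $(\overline{G},\overline{A})$ is admissible and $\overline{A}$ contains the image of $X$,
\item $\ncl{h^n}_G$ is disjoint from $F$,
\item every element of $\ncl{h^n}_G$ which is elliptic with respect to $\Cay(G,X\sqcup\mathcal{H})$ is conjugate in $G$ to a power of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Some $\langle h^{n_0}\rangle$ with $n_0\geq 1$ is normal in $H$, and so are all its subgroups. Take a multiple $n\geq 2$ of $n_0$ so large that $\langle h^n\rangle$ is disjoint from $\Omega$, and apply Theorem~\ref{dgo} to $N_1=\langle h^n\rangle$ and $N_2=1$. This gives (2) and (3), and also
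\[
\{\langle q(b)\rangle\}\hookrightarrow_h\bigl(\overline{G},q(X)\cup q(H)\bigr).
\]
The group $\langle q(b)\rangle$ is infinite cyclic. It is a proper subgroup, because $q(h)$ has order $n$. Let $\overline{A}$ be the generating set given by Theorem~\ref{facts2}(3). A finite normal subgroup of $\overline{G}$ is centralized by a non-zero power of $q(b)$. By the last assertion of Theorem~\ref{facts2}(3), it lies in $\langle q(b)\rangle$, and hence it is trivial. This proves (1).
\end{proof}

In Proposition~\ref{prop_start} the subgroup $L$ may have infinite index, so infinitely many conjugacy classes must be made elliptic at once. The next lemma achieves this.

\begin{lem}\label{lem_restrict}
Let $P\subset L$ be subgroups of $G$ with $P$ normal in $G$. Suppose that $\{H_1,H_2\}\hookrightarrow_h(G,X)$ and $H_1,H_2\subset P$. Then there is $X'\subset L$ such that $\{H_1,H_2\}\hookrightarrow_h(L,X')$ and, for every $f\in G\setminus L$, the subgroup $fH_1f^{-1}$ is conjugate in $L$ to a subset of $X'\cup\{1\}$.
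\end{lem}

\begin{proof}
Put $Y:=\Cay(G,X\sqcup\mathcal{H})$. For $f\in G$ and $s\in\mathcal{H}$ we have $fsf^{-1}\in P$, and so $Lfs=Lf$. Thus deleting the letters of $\mathcal{H}$ from a word does not change the right coset of $L$ which it represents. In particular, the Schreier graph of $L\backslash G$ with respect to $X$ is connected. Choose a spanning tree of this graph which consists of shortest paths from the vertex $L$. The labels of these paths represent a right transversal $T$ of $L$ with $1\in T$, and the set of labels is closed under taking prefixes. Each label is a geodesic word in $Y$. Indeed, deleting the letters of $\mathcal{H}$ from a shorter word for the same element would give a shorter path in the Schreier graph.

Hence $T$ is the vertex set of a union of geodesics of $Y$ starting at $1$. Since geodesic triangles of $Y$ are uniformly slim, this union is quasiconvex. The translates $eT$ $(e\in L)$ partition $G$. Let $\widehat{Y}$ be obtained from $Y$ by joining any two vertices of the same translate by an edge. By Theorem~\ref{facts2}(4), $\widehat{Y}$ is hyperbolic.

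For $\tau\in T$ and a letter $s\in X\sqcup\mathcal{H}$, let $\tau'\in T$ represent $L\tau s$, and set $\sigma(\tau,s):=\tau s{\tau'}^{-1}\in L$. These are the Schreier generators of $L$. For $s\in\mathcal{H}$ we have $\tau'=\tau$, so $\sigma(\tau,s)=\tau s\tau^{-1}$, and in particular $\sigma(1,s)=s$. Define
\[
X':=\{\sigma(\tau,s)\mid\tau\in T,\ s\in X\}\cup\{\sigma(\tau,s)\mid\tau\in T\setminus\{1\},\ s\in\mathcal{H}\}
\]
and $Y':=\Cay(L,X'\sqcup\mathcal{H})$. An element $f\in G\setminus L$ has the form $e\tau$ with $e\in L$ and $\tau\in T\setminus\{1\}$, and then $e^{-1}fH_1f^{-1}e=\tau H_1\tau^{-1}\subset X'\cup\{1\}$. This is the last assertion of the lemma.

The map $e\tau\mapsto e$ is $1$-Lipschitz from the vertices of $\widehat{Y}$ to those of $Y'$, and it moves each vertex by at most $1$ in $\widehat{Y}$. In the other direction, the endpoints $e$ and $e':=e\sigma(\tau,s)$ of an edge of $Y'$ are joined in $\widehat{Y}$ through the vertices
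\begin{equation}\label{three}
e,\quad e\tau,\quad e\tau s=e'\tau',\quad e'.
\end{equation}
Thus the inclusion of $L$ is $3$-Lipschitz. Therefore $Y'$ is quasi-isometric to $\widehat{Y}$, and it is hyperbolic.

Now suppose that $1$ and $h\in H_i$ are joined by a path of length $k$ in $Y'$ which avoids $H_i$. Write the label of each edge as $\sigma(\tau,s)$: as in the definition of $X'$ for a letter of $X'$, and as $\sigma(1,s)$ for a letter $s$ of $\mathcal{H}$. Replace the edge by the path in $Y$ through the vertices~(\ref{three}) which consists of a geodesic labeled by letters of $X$, the edge labeled $s$, and another geodesic labeled by letters of $X$. We obtain a concatenation of at most $3k$ geodesics of $Y$ from $1$ to $h$. An edge of it labeled by a letter of $\mathcal{H}$ either belongs to the original path or starts at a vertex $e\tau$ outside $L$. So the new path avoids $H_i$. By Theorem~\ref{facts2}(2), $\ell_i(h)\leq C(3k+1)$, where $\ell_i$ is computed in $Y$. For a given $k$, there are only finitely many such $h$. Hence $\{H_1,H_2\}\hookrightarrow_h(L,X')$.
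\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_start}]
By Theorem~\ref{facts}, $P$ contains non-commensurable loxodromic elements $h$ and $b$ of $G$ with $E(h)=\langle h\rangle$ and $E(b)=\langle b\rangle$. By Theorem~\ref{facts2}(1), $\{\langle h\rangle,\langle b\rangle\}\hookrightarrow_h(G,X)$ for some $X$. Let $X'\subset L$ be given by Lemma~\ref{lem_restrict}. Apply Lemma~\ref{lem_fill} to $\{\langle h\rangle,\langle b\rangle\}\hookrightarrow_h(L,X')$ and $F=\{b\}$, and set $y:=h^n$. Assertion~(1) follows, since $b\in P$ survives in $\overline{L}$.

Let $f\in G\setminus L$. By Lemma~\ref{lem_restrict}, $\langle fyf^{-1}\rangle$ is conjugate in $L$ to a subset of $X'\cup\{1\}$. Hence all powers of $fyf^{-1}$ are elliptic with respect to $\Cay(L,X'\sqcup\mathcal{H})$, and their images are elliptic with respect to $\Cay(\overline{L},\overline{A})$. Suppose that $fy^kf^{-1}\in\ncl{y}_L$ for some $k\neq 0$. By Lemma~\ref{lem_fill}(3), there is $e\in L$ such that $efh^{nk}(ef)^{-1}$ is a power of $h$. Then $ef\in E(h)=\langle h\rangle\subset L$, which contradicts $f\notin L$. This proves assertion~(2).
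\end{proof}

The last ingredient is the following special case of a theorem of Antol\'{\i}n, Minasyan and Sisto.

\begin{thm}[{\cite[Theorem~7.1]{AMS}}]\label{ams}
Let $(G,A)$ be admissible, $S$ a suitable subgroup and $\psi:S\rightarrow G$ a homomorphism. If $\psi(h)$ is commensurable with $h$ in $G$ for every loxodromic $h\in S$, then $\psi$ is the restriction of an inner automorphism of $G$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{prop_kill}]
The subgroup $P$ is suitable. By Theorem~\ref{ams}, it contains a loxodromic element $h$ which is not commensurable with $\psi(h)$. By Theorem~\ref{facts}(3) with $m=3$, there is a loxodromic element $b$ with $E(b)=\langle b\rangle$ which is commensurable with neither $h$ nor $\psi(h)$.

We choose $X\supset A$ such that $\{E(h),\langle b\rangle\}\hookrightarrow_h(G,X)$ and $\psi(h)$ is elliptic with respect to $\Cay(G,X\sqcup\mathcal{H})$. If $\psi(h)$ is elliptic with respect to $\Cay(G,A)$, we apply Theorem~\ref{facts2}(1) to $h$ and $b$. Otherwise $\psi(h)$ is loxodromic, and we apply it to $h$, $b$ and $\psi(h)$ and then move $E(\psi(h))$ into $X$.

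Take $n$ and $\overline{A}$ as in Lemma~\ref{lem_fill}, and set $y:=h^n$. Then $\ncl{y}_G$ is disjoint from $F$, and $\overline{A}$ contains the image of $A$. An element of $\ncl{y}_G$ which is elliptic with respect to $\Cay(G,A)$ is also elliptic with respect to $\Cay(G,X\sqcup\mathcal{H})$. By Lemma~\ref{lem_fill}(3), it is conjugate to a power of the loxodromic element $h$, and so it is trivial. Thus the projection is tame.

Finally, $\psi(y)=\psi(h)^n$ is non-trivial since $\psi$ is injective. If it belonged to $\ncl{y}_G$, then by Lemma~\ref{lem_fill}(3) it would be conjugate to a non-zero power of $h$. This contradicts the choice of $h$.
\end{proof}

\section{Proofs of the corollaries}\label{section_cor}

\subsection{Proof of Corollary~\ref{cor_fp}}
We use the second of the two levels in Lemma~\ref{lem_level}.

\begin{proof}[Proof of Corollary~\ref{cor_fp}]
The group $\Me$ is finitely presented (see \cite{FM}), and by~(\ref{birman}) so is $\Aut\pi$. A finite index normal subgroup $N$ of $\Me$ is finitely generated. For a finite generating set of $N$, the construction in the proof of Theorem~\ref{mainthm} has finitely many steps, and each step adds finitely many relations. Hence $\Aut\pi/M$ is finitely presented.

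Put $K:=M\cap\pi$. By Lemma~\ref{lem_level}, $\Gamma(K)=N$. Since $M$ maps onto $N$, we have $M\pi=\widetilde{N}$, and so $\pi/K\cong\widetilde{N}/M$. This group has finite index in $\Aut\pi/M$ and is therefore finitely presented.
\end{proof}

\subsection{Proof of Corollary~\ref{cor_hyp}}
It suffices to list the properties of $\pi$ which we have used.

\begin{proof}[Proof of Corollary~\ref{cor_hyp}]
Sections~\ref{proof} and~\ref{application} prove the two theorems using only that $\pi$ is non-trivial, finitely generated, torsion-free and centerless, and that $\Aut\pi$ is acylindrically hyperbolic. A torsion-free non-elementary hyperbolic group has the first four properties, and it has the last one by~\cite{Genevois,GH}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} Y.~Antol\'{\i}n, A.~Minasyan and A.~Sisto, {\it Commensurating endomorphisms of acylindrically hyperbolic groups and applications}, Groups Geom. Dyn. {\bf 10} (2016), 1149--1210.

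\bibitem{Bowditch} B.~H.~Bowditch, {\it Tight geodesics in the curve complex}, Invent. Math. {\bf 171} (2008), 281--300.

\bibitem{BW} I.~Bumagin and D.~T.~Wise, {\it Every group is an outer automorphism group of a finitely generated group}, J. Pure Appl. Algebra {\bf 200} (2005), 137--147.

\bibitem{CIOS} I.~Chifan, A.~Ioana, D.~Osin and B.~Sun, {\it Small cancellation and outer automorphisms of Kazhdan groups acting on hyperbolic spaces}, arXiv:2304.07455.

\bibitem{CFF} R.~Coulon and F.~Fournier-Facio, {\it Infinite simple characteristic quotients}, arXiv:2312.11684.

\bibitem{CSW} R.~Coulon, A.~Sisto and H.~Wilton, {\it Power quotients of surface groups and mapping class groups}, arXiv:2507.13701.

\bibitem{DGO} F.~Dahmani, V.~Guirardel and D.~Osin, {\it Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. {\bf 245} (2017), no.~1156.

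\bibitem{FM} B.~Farb and D.~Margalit, {\it A primer on mapping class groups}, Princeton Mathematical Series 49, Princeton University Press, 2012.

\bibitem{Genevois} A.~Genevois, {\it Negative curvature in automorphism groups of one-ended hyperbolic groups}, J. Comb. Algebra {\bf 3} (2019), 305--329.

\bibitem{GH} A.~Genevois and C.~Horbez, {\it Acylindrical hyperbolicity of automorphism groups of infinitely ended groups}, J. Topol. {\bf 14} (2021), 963--991.

\bibitem{Griffiths} H.~B.~Griffiths, {\it Automorphisms of a 3-dimensional handlebody}, Abh. Math. Sem. Univ. Hamburg {\bf 26} (1964), 191--210.

\bibitem{Hull} M.~Hull, {\it Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. {\bf 10} (2016), 1077--1119.

\bibitem{Ivanov} N.~V.~Ivanov, {\it Fifteen problems about the mapping class groups}, in Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006, 71--80.

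\bibitem{KR} I.~Kapovich and K.~Rafi, {\it On hyperbolicity of free splitting and free factor complexes}, Groups Geom. Dyn. {\bf 8} (2014), 391--414.

\bibitem{Kirby} R.~Kirby (ed.), {\it Problems in low-dimensional topology}, in Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, Amer. Math. Soc., 1997, 35--473.

\bibitem{Luft} E.~Luft, {\it Actions of the homeotopy group of an orientable 3-dimensional handlebody}, Math. Ann. {\bf 234} (1978), 279--292.

\bibitem{Minasyan} A.~Minasyan, {\it Groups with finitely many conjugacy classes and their automorphisms}, Comment. Math. Helv. {\bf 84} (2009), 259--296.

\bibitem{Omori} G.~Omori, {\it A small normal generating set for the handlebody subgroup of the Torelli group}, Geom. Dedicata {\bf 201} (2019), 353--367.

\bibitem{Osin} D.~Osin, {\it Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. {\bf 368} (2016), 851--888.

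\end{thebibliography}

\end{document}
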